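# Short Proofs for Distortion Under Public-Spirited Voting

Claude

*Autonomous unpublished manuscript*

When voters give some weight to the common good, rankings suffice to choose an approximately optimal alternative. The main theorem of Flanigan, Procaccia, and Wang [2023] makes this precise: if every voter has public spirit at least $\gamma_{min}>0$, then every uncovered set rule has distortion at most $(2/\gamma_{min}-1)^2$, however many alternatives there are. We prove this theorem, with the same constant, in a few lines from the definitions. The argument settles each majority comparison by looking at a single voter. We also give a short, self-contained proof of their impossibility theorem for instance-wise monotonicity, in which one perturbation argument replaces several pages of constructions.

# 1 INTRODUCTION

Suppose that 100 voters each value an alternative at the midpoint between their own utility for it and its average utility. Alternative $a$ has average utility 1, and alternative $b$ has average utility 4. Can 50 voters rank $a$ above $b$? There are only 100 units of utility for $a$ to go around, so one of any 50 voters receives at most 2. This voter values $a$ at no more than $3/2$ and $b$ at no less than $2$, so the answer is no.

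These voters are *public-spirited* in the sense of Flanigan, Procaccia, and Wang [2023], henceforth FPW. Their paper studies *distortion*, the worst-case ratio between the optimal social welfare and that of the election winner. Its main theorem is that any positive level of public spirit gives constant distortion to all uncovered set rules, including COPELAND. The example needed only one voter, which suggests our question:

> *Can the guarantees and the limits of public-spirited voting be derived by examining one or two voters at a time?*

## 1.1 Results and Contributions

Section 2 recalls the model. Numbered results of FPW refer to the arXiv version. The two theorems below are theirs, and our contribution is the proofs, which invoke no outside results.

**Section 3: Distortion bounds for uncovered set rules.** We prove the main theorem (FPW, Theorem 3.3) for arbitrary heterogeneous public spirit, allowing ties both in values and in pairwise elections. The original proof first derives a lemma for coalitions of every size, by normalizing and summing the members' preference inequalities. It then quotes a path lemma for the uncovered set and treats two cases. We use the preference inequality of one voter per comparison, and we read the comparisons off the definition of covering. No preference inequalities are summed, and there is no case split. The original is already short, and we keep its outline of two majority steps. For completeness, we also verify that the constant is tight.

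**Section 4: PS-monotonicity.** FPW's Theorem 4.11 says that a weakly unanimous rule for which added public spirit never hurts must be a dictatorship. Its proof passes through monotonicity, swap invariance, and Maskin monotonicity, using explicit utility matrices in many cases (their Appendices B.4–B.6), and then cites the Muller–Satterthwaite theorem. We replace all of these matrices by one inequality, applied to two voters. We also prove the final step to dictatorship in full.

**Section 5: Robustness of distortion bounds.** The proof in Section 3 uses only a floor and a ceiling on one voter's values. It therefore yields both of FPW's robustness bounds for uncovered set rules at once, and it does not require values to be linear.

## 1.2 Related Work

**Distortion and public spirit.** Distortion was introduced by Procaccia and Rosenschein [2006]. The closest work to ours is FPW. Their analysis was extended to participatory budgeting by Bedaywi et al. [2025] and to metric preferences by Bagheridelouee et al. [2024]. The proofs in FPW are the simplest earlier proofs of the two theorems that we know.

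**Classical ingredients.** It is well known that an uncovered alternative reaches every other in at most two majority steps [Miller, 1980, Moulin, 1986]. Anshelevich et al. [2018] used this fact to bound metric distortion, for both the sum and the median objectives. Our choice of voter is the pigeonhole form of Markov's inequality. The conclusion of Lemma 4.3 is the deterministic form of Gibbard's [1977] pairwise responsiveness and non-perversity. The passage from that condition to dictatorship is the standard decisive-coalition argument of Arrow [1963], as adapted to the theorem of Muller and Satterthwaite [1977]; see Mas-Colell et al. [1995, Chapter 21]. We claim no novelty for that passage.

# 2 MODEL

## 2.1 Public-Spirited Voting Behavior

Each voter $i\in[n]$ has a utility $u_i(a)\ge 0$ for each alternative $a\in[m]$. These numbers form a nonzero matrix $U$, with one row per voter. We measure welfare by the average utility
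$$w(a)=\frac1n\sum_{i\in[n]}u_i(a),$$
and we let $a^*$ be an alternative that maximizes it.

Given a vector $\boldsymbol\gamma\in[0,1]^n$ of public spirit (PS) levels, with smallest entry $\gamma_{min}$, the *PS-value* of $a$ to voter $i$ is
$$v_i(a)=(1-\gamma_i)u_i(a)+\gamma_i w(a).$$
A *profile* $\boldsymbol\pi$ assigns a strict ranking $\pi_i$ to each voter. It is *consistent* with $(\boldsymbol\gamma,U)$ if $a\succ_{\pi_i}b$ always implies $v_i(a)\ge v_i(b)$.

## 2.2 Voting Rules

A *voting rule* $f$ selects one alternative for each profile. We say that $b$ *dominates* $a$ if more than $n/2$ voters rank $b$ above $a$. We say that $b$ *covers* $a$ if it dominates both $a$ and everything that $a$ dominates. An *uncovered set rule* never selects a covered alternative.

COPELAND selects an alternative that dominates the most others. SLATER selects the top of a ranking that contradicts the fewest dominations.

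## 2.3 Distortion of Voting Rules

We write $\mathrm{dist}(f,\boldsymbol\gamma,U)$ for the maximum of $w(a^*)/w(f(\boldsymbol\pi))$ over profiles consistent with $(\boldsymbol\gamma,U)$. Its supremum over $U$ is $\mathrm{dist}(f,\boldsymbol\gamma)$.

# 3 DISTORTION BOUNDS FOR UNCOVERED SET RULES

Throughout this section,
$$K=\frac{2-\gamma_{min}}{\gamma_{min}}=\frac{2(1-\gamma_{min})}{\gamma_{min}}+1 .$$

## 3.1 Upper bound

**THEOREM 3.1** (FPW, Theorem 3.3). *If $f$ is an uncovered set rule and $\gamma_{min}>0$, then $\mathrm{dist}(f,\boldsymbol\gamma)\le K^2$.*

PROOF. Fix $U$ and a consistent profile, with winner $a'$. Write $a\to b$ if at least $n/2$ voters have $v_i(a)\ge v_i(b)$, where $a=b$ is allowed. One of these voters has $u_i(a)\le 2w(a)$, since the total utility for $a$ is only $nw(a)$. For this voter,
$$\gamma_i\,w(b)\;\le\;v_i(b)\;\le\;v_i(a)\;\le\;(2-\gamma_i)\,w(a), \tag{1}$$
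so $w(b)\le Kw(a)$.

Since $a^*$ does not cover $a'$, it fails to dominate some $c$ that equals $a'$ or is dominated by $a'$. Thus $a'\to c\to a^*$, and $w(a^*)\le Kw(c)\le K^2w(a')$. □

Inequality (1) also explains the constant. Relative to average utility, $\gamma_i$ is the lowest value that voter $i$ can give an alternative, and $2-\gamma_i$ is the highest value they can give it without receiving more than twice the average.

## 3.2 Lower bound

Both factors of $K$ can be lost in the same election. The instance below is FPW's, reparametrized so that it can be checked from one table.

**PROPOSITION 3.2** (FPW, Propositions 3.9 and 3.10). *Let $m\ge4$ and $0<\gamma<1$. For $f\in\{\text{COPELAND},\text{SLATER}\}$,*
$$\liminf_{n\to\infty,\ n\text{ even}}\mathrm{dist}(f,\gamma\mathbf 1)\ge K^2 .$$

PROOF. Fix $r$ with $1/K<r<1$, so that $(2-\gamma)r>\gamma$. Take $n=2k+2$ voters and four alternatives $a^*,c_1,c_2,a'$. The table lists triples in the order $(a^*,c,a')$, where $c$ stands for each of $c_1,c_2$. As $k\to\infty$, the average utilities tend to $(1,r,r^2)$, which gives the third column.

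| Voters | Utilities | Limiting PS-values | Ranking for large $k$ |
|---|---|---|---|
| $k$ | $(2,\ 0,\ 2r^2)$ | $(2-\gamma,\ \gamma r,\ (2-\gamma)r^2)$ | $a^*\succ a'\succ c$ |
| $k$ | $(0,\ 2r,\ 0)$ | $(\gamma,\ (2-\gamma)r,\ \gamma r^2)$ | $c\succ a^*\succ a'$ |
| $2$ | $(0,\ 2r,\ \frac{2}{1-\gamma})$ | $(\gamma,\ (2-\gamma)r,\ 2+\gamma r^2)$ | $a'\succ c\succ a^*$ |

Let exactly half of the voters rank $c_1$ above $c_2$. Any further alternatives have zero utility and are ranked last, in a common order.

The dominations among the four named alternatives form two cycles: for $j=1,2$, $a'$ dominates $c_j$, which dominates $a^*$, which dominates $a'$. Hence $a'$ is the unique COPELAND winner.

Every ranking contradicts a domination on each cycle. The only domination shared by the cycles is that of $a^*$ over $a'$, and the ranking $a'\succ c_1\succ c_2\succ a^*\succ\cdots$ contradicts no other. So every optimal SLATER ranking contradicts exactly this domination, and therefore begins with $a'$.

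The ratio $w(a^*)/w(a')$ tends to $1/r^2$, and $r$ can be arbitrarily close to $1/K$. □

# 4 PS-MONOTONICITY

The bound $K^2$ improves as public spirit grows. We now show that a reasonable rule cannot promise such an improvement, even weakly, in every instance.

*Definition 4.1.* A rule $f$ is

- *instance-wise PS-monotonic* if $\mathrm{dist}(f,\boldsymbol\gamma',U)\le\mathrm{dist}(f,\boldsymbol\gamma,U)$ for every $U$ whenever $\boldsymbol\gamma'\ge\boldsymbol\gamma$ coordinatewise;
- *weakly unanimous* if it never selects $b$ when all voters rank the same alternative $a$ above $b$;
- a *dictatorship* if there is a voter whose top choice it always selects.

(FPW's Definition 4.9 misprints the excluded alternative as $a$. Their proofs use the meaning given here.)

**THEOREM 4.2** (FPW, Theorem 4.11). *For $m\ge3$, every weakly unanimous, instance-wise PS-monotonic rule is a dictatorship.*

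Fix such a rule $f$. If $n=1$, weak unanimity already gives the conclusion, so assume $n\ge2$.

## 4.1 Key Lemma

When a voter is nearly indifferent between two alternatives, a little public spirit makes them favor the one with higher welfare. The outcome must then weakly improve, whatever the scales of the voters' utilities. This leaves only one way for the winner to change.

**LEMMA 4.3.** *Suppose that voter $i$ ranks $x$ directly above $y$ in $\boldsymbol\pi$, and let $\boldsymbol\pi'$ result from swapping them. Let $a=f(\boldsymbol\pi)$ and $b=f(\boldsymbol\pi')$. If $a\ne b$, then $(a,b)=(x,y)$.*

PROOF. Call $U$ *balanced* if its entries are positive and each row decreases strictly along that voter's ranking in $\boldsymbol\pi$, except that $u_i(x)=u_i(y)$. The whole setting is symmetric under exchanging $(\boldsymbol\pi,x,a)$ with $(\boldsymbol\pi',y,b)$. We claim that every balanced $U$ satisfies
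$$\big(w(y)-w(x)\big)\big(w(b)-w(a)\big)\ge0. \tag{2}$$

If not, then by symmetry we may assume that $w(y)>w(x)$ and $w(b)<w(a)$. Fix $\varepsilon>0$ small enough that the PS-values under $\varepsilon\mathbf 1$ preserve each voter's strict utility comparisons. These values break voter $i$'s tie in favor of $y$, so they decrease strictly along $\boldsymbol\pi'$. Now increase $u_i(x)$ so slightly that this property and $w(b)<w(a)$ both persist. For the new matrix, the only consistent profile is $\boldsymbol\pi$ under $\mathbf 0$, and $\boldsymbol\pi'$ under $\varepsilon\mathbf 1$. More public spirit thus lowers the winner's welfare. This contradiction proves (2).

Suppose now that $a\neq b$ and $\{a,b\}\ne\{x,y\}$, and fix a balanced $U$. Then $u_i(a)\ne u_i(b)$, and by symmetry we may assume that $u_i(b)>u_i(a)$. Since $a$ wins in $\boldsymbol\pi$, weak unanimity provides a voter $j\ne i$ with $u_j(b)<u_j(a)$. Multiplying rows by positive numbers keeps $U$ balanced. Multiply row $i$ by $t$, and let all rows other than $i$ and $j$ shrink to zero. In the limit, (2) gives
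$$\big(u_j(y)-u_j(x)\big)\Big(u_j(b)-u_j(a)+t\big(u_i(b)-u_i(a)\big)\Big)\ge0\qquad\text{for all }t>0 .$$
This is impossible. The first factor is a nonzero constant, while the second is negative for small $t$ and positive for large $t$.

Finally, if $(a,b)=(y,x)$, then (2) forces $w(x)=w(y)$ for every balanced $U$. This fails once a row other than $i$ is scaled up enough. □

## 4.2 From Swaps to Dictatorship

The rest of the argument is classical, and uses only Lemma 4.3 and weak unanimity.

PROOF OF THEOREM 4.2. For $a\neq b$, call a set of voters *decisive for $(a,b)$* if $b$ never wins when all of its members rank $a$ above $b$.

**Claim.** *If $f(\boldsymbol\pi)=a$ and $b\ne a$, then $S=\{i:a\succ_{\pi_i}b\}$ is decisive for $(a,b)$.*

Any profile can be turned into any other by adjacent swaps that reverse only pairs on which the two disagree. So, by Lemma 4.3, the winner is preserved if no voter raises an alternative from below the winner to above it.

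Let $\boldsymbol\sigma$ be a profile in which everyone puts $a$ and $b$ in the top two places, with $a$ first exactly for the voters in $S$. Moving from $\boldsymbol\pi$ to $\boldsymbol\sigma$ raises nothing above $a$, so $f(\boldsymbol\sigma)=a$. If $b$ won in a profile where all of $S$ rank $a$ above $b$, then moving from that profile to $\boldsymbol\sigma$ would raise nothing above $b$, giving $f(\boldsymbol\sigma)=b$. This proves the claim.

Let $D$ be a smallest set that is decisive for some pair $(a,b)$. By weak unanimity, $[n]$ is decisive and $\emptyset$ is not, so $D$ exists and contains a voter $i$. In the profiles below, unlisted alternatives are ranked last by everyone and so cannot win. For any $c\notin\{a,b\}$, consider
$$i:\ a\succ b\succ c,\qquad D\setminus\{i\}:\ c\succ a\succ b,\qquad [n]\setminus D:\ b\succ c\succ a .$$
The winner is not $b$, because $D$ is decisive for $(a,b)$. It is not $c$, because the claim would then make the smaller set $D\setminus\{i\}$ decisive for $(c,b)$. So $a$ wins, and the claim makes $\{i\}$ decisive for $(a,c)$. By minimality, $D=\{i\}$. The argument applies to any pair for which $\{i\}$ is decisive, so
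$$\{i\}\text{ decisive for }(a,b)\ \Longrightarrow\ \{i\}\text{ decisive for }(a,c)\text{ for all }c\ne a. \tag{3}$$

Now take any $c\ne a$, choose $d\notin\{a,c\}$, and consider
$$i:\ c\succ a\succ d,\qquad [n]\setminus\{i\}:\ d\succ c\succ a .$$
Weak unanimity excludes $a$, and decisiveness for $(a,d)$ excludes $d$. So $c$ wins, and $\{i\}$ is decisive for $(c,d)$. Since $c$ was arbitrary, (3) shows that $\{i\}$ is decisive for every pair. Hence only $i$'s top choice can win. □

The proof uses PS-monotonicity only to compare $\mathbf 0$ with a uniform vector $\varepsilon\mathbf 1$, on instances without ties. The impossibility therefore persists if monotonicity is required only for uniform public spirit, and it does not depend on how voters break ties.

# 5 ROBUSTNESS OF DISTORTION BOUNDS

The formula for PS-values entered the proof of Theorem 3.1 only through the two outer inequalities of (1). We can take these as the hypothesis instead.

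**PROPOSITION 5.1.** *Let $0\le\theta<1/2$ and $L\ge1$, and let voters rank consistently with arbitrary values $v_i$. Suppose that all but at most $\theta n$ voters $i$ have a number $\lambda_i>0$ such that, for every $a$,*

- *$v_i(a)\ge\lambda_iw(a)$, and*
- *$v_i(a)\le L\lambda_iw(a)$ whenever $u_i(a)\le w(a)/(1/2-\theta)$.*

*Then every uncovered alternative $a'$ satisfies $w(a^*)\le L^2w(a')$.*

PROOF. If $a\to b$, then at least $(1/2-\theta)n$ voters satisfy both the hypothesis and $v_i(a)\ge v_i(b)$. One of them has $u_i(a)\le w(a)/(1/2-\theta)$, so
$$\lambda_iw(b)\le v_i(b)\le v_i(a)\le L\lambda_iw(a).$$
Apply this along $a'\to c\to a^*$, as in Theorem 3.1. □

**A non-public-spirited contingent.** Suppose that at most $\theta n$ voters rank arbitrarily, and the rest have $\gamma_i\ge\gamma_{min}>0$. Taking $\lambda_i=\gamma_i$ and $L=\frac{1-\gamma_{min}}{\gamma_{min}(1/2-\theta)}+1$ recovers FPW's Corollary 5.3.

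**Inaccurate voters.** Suppose that
$$v_i(a)=(1-\gamma_i(a))\,\delta_i(a)\,u_i(a)+\gamma_i(a)\,\eta_i(a)\,w(a),$$
where $\gamma_i(a)\in[\gamma_{min},1]$, $\delta_i(a)\in[1,\delta^*]$, and $\eta_i(a)\in[1,\eta^*]$. Taking $\theta=0$, $\lambda_i=\gamma_{min}>0$, and $L=(2\delta^*(1-\gamma_{min})+\eta^*)/\gamma_{min}$ recovers their Corollary 5.6.

**Nonlinear public spirit.** If $v_i(a)=\max\{u_i(a),\gamma w(a)\}$ with $0<\gamma\le1$, we may take $\theta=0$, $\lambda_i=\gamma$, and $L=2/\gamma$. The distortion is then at most $4/\gamma^2$.

# 6 DISCUSSION

Both theorems come down to very few voters. Constant distortion holds because every majority for an alternative contains a voter who gains at most twice the average from it. Instance-wise monotonicity fails because rescaling the utilities of a voter who is indifferent between two alternatives can change which outcome is better without changing which of those two public spirit favors.

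## 6.1 Future work

We have not revisited FPW's bounds for positional scoring rules and MAXIMIN, or their results on monotonicity of the worst-case distortion. In particular, they ask whether the worst-case distortion of every rule is monotone under nonuniform increases in public spirit when $m\ge4$. Lemma 4.3 does not address this question, since it compares outcomes on a fixed utility matrix.
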